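\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{open}{Open problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Perforated domains and P\'olya's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that P\'olya's inequality for Dirichlet eigenvalues is stable under perforation. In every dimension $d\ge2$, it holds at energy $\lambda$ for a tile from which an arbitrary set has been removed, provided that this set occupies a small fixed fraction of every ball of radius $\lambda^{-1/2}$. The number, shape and arrangement of the holes are otherwise unrestricted. For $d\ge3$ the tile may be replaced by a ball, or by a positively curved convex body satisfying the strong P\'olya inequality and the two-term Weyl law. The proof rests on an uncertainty principle for a matrix Pr\"ufer phase. The same phase yields a Cwikel--Lieb--Rozenblum inequality at positive energy, a translation invariant pointwise bound for the spectral shift function, and a Neumann counterpart of Urakawa's packing bound.
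\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{P\'olya's conjecture and domains with holes}

Let $\Omega\subset\R^d$, $d\ge2$, be open and bounded. We write $0<\lambda_1\le\lambda_2\le\dots$ for its Dirichlet eigenvalues and, when $\del\Omega$ is Lipschitz, $0=\mu_0\le\mu_1\le\dots$ for its Neumann eigenvalues. The counting functions are
\[
N_\Omega(\lambda)=\#\{k:\lambda_k\le\lambda\},\qquad N^{\rm Neu}_\Omega(\lambda)=\#\{k:\mu_k<\lambda\}.
\]
With $\omega_d$ the volume of the unit ball, the Weyl term of a measurable set $A$ is
\[
W_A(\lambda)=L_d|A|\lambda^{d/2},\qquad L_d=\frac{\omega_d}{(2\pi)^d}.
\]
If the boundary is smooth and the periodic billiard trajectories have measure zero, Ivrii's theorem \cite{Iv,SV} gives the two-term Weyl law
\begin{equation}\label{twoterm}
N_\Omega(\lambda)=W_\Omega(\lambda)-\tfrac14L_{d-1}|\del\Omega|\lambda^{\frac{d-1}2}+o\big(\lambda^{\frac{d-1}2}\big).
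\end{equation}
This is also true on compact Riemannian manifolds with boundary.

\begin{open}[P\'olya's conjecture]
For every $\Omega$ and every $\lambda>0$,
\[
N_\Omega(\lambda)\le W_\Omega(\lambda)\le N_\Omega^{\rm Neu}(\lambda).
\]
\end{open}

Following Freitas, Lagac\'e and Payette \cite{FLP}, we call these inequalities \emph{strong} when they are strict. P\'olya \cite{Po} proved the Dirichlet inequality for \emph{tiles}, that is, for sets whose disjoint congruent copies cover $\R^d$ up to a null set. Urakawa \cite{Ur} showed that for other domains the argument loses a factor equal to the packing density, and this was refined in \cite{FLP}. For general domains the conjecture is known up to a constant factor \cite{Be,LY,Kr,WX}.

Filonov, Levitin, Polterovich and Sher \cite{FLPS} proved the strong Dirichlet inequality for balls. For annuli and shells see \cite{FLPS2,Li}. Very recently Tang and Wang \cite{TW,TW2} settled the case of simply connected planar domains, and Baur \cite{Ba} turned their Dirichlet inequality into an identity. In the plane, the remaining difficulty is therefore the presence of holes.

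The removal of pieces from a domain satisfying the conjecture has been studied in \cite{JL,HJLW} and \cite[Remark 1.4]{TW}. Domain monotonicity allows one to spend the second term of \eqref{twoterm}, which pays for holes of total volume $O(\lambda^{-1/2})$. To remove more, one has to prove that the holes themselves expel eigenvalues. This is not automatic: an eigenfunction can vanish on a small hole at almost no cost, and many holes may be placed in resonance with each other. Our aim is to show that no arrangement of small holes can exploit this.

\subsection{Thin perforations}

\begin{defi}
A measurable set $E\subset\R^d$ is \emph{$\eps$-thin at energy $\lambda$} if
\[
|E\cap B(x,\lambda^{-1/2})|\le\eps\lambda^{-d/2}\qquad\text{for all }x\in\R^d.
\]
A subset of a torus $\T_a=(\R/a\Z)^d$ is $\eps$-thin if its periodic lift is.
\end{defi}

Our first result extends P\'olya's theorem, which is the case $\Omega=T$.

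\begin{thm}\label{thm:tile}
Let $d\ge2$ and let $T\subset\R^d$ be a bounded open tile. There is $\eps=\eps(T)>0$ such that, if $\Omega\subset T$ is open and $T\setminus\Omega$ is $\eps$-thin at energy $\lambda$, then
\[
N_\Omega(\lambda)\le\big(W_\Omega(\lambda)-\tfrac12W_{T\setminus\Omega}(\lambda)\big)_+\le W_\Omega(\lambda).
\]
\end{thm}

From dimension three onwards, the outer domain need not tile.

\begin{thm}\label{thm:convex}
Let $d\ge3$ and let $D\subset\R^d$ be a bounded convex domain with smooth, positively curved boundary, which satisfies \eqref{twoterm}. There are $\eps,\lambda_0>0$, depending only on $D$, such that, if $\Omega\subset D$ is open and nonempty and $D\setminus\Omega$ is $\eps$-thin at an energy $\lambda\ge\lambda_0$, then
\[
N_\Omega(\lambda)<W_\Omega(\lambda).
\]
If $D$ satisfies the strong Dirichlet inequality, in particular if $D$ is a ball, the restriction $\lambda\ge\lambda_0$ can be dropped.
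\end{thm}

In both theorems $\eps$ is independent of $\lambda$. The holes may thus fill any proportion of the volume between zero and a fixed constant, and they may outnumber the eigenvalues being counted. No regularity, periodicity or equidistribution is assumed.

For example, remove from a square, a cube or a three-dimensional ball any collection of closed balls of radius $b$ whose centres are at least $b/c$ apart, where $c$ is a small absolute constant. A ball of radius $s\ge b/c$ meets these holes in volume at most $Cc^ds^d$. Hence P\'olya's inequality holds for all $\lambda\le c^2b^{-2}$, wherever the holes are.

We do not prove the conjecture in general. A fixed set of positive measure ceases to be thin at high energy, and holes as large as the wavelength are not covered.

\subsection{The cost of an obstacle}

Both theorems are deduced in Section \ref{sec:domains} from an estimate on tori, which is proved in Section \ref{sec:cost}. It says that a thin obstacle removes strictly more eigenvalues than its own Weyl term. Put
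\[
\kappa_d=\Big(\frac{2\omega_{d-1}}{\omega_d}\Big)^2,\qquad\text{so that}\quad\kappa_2=\frac{16}{\pi^2}>\frac32,\quad\kappa_3=\frac94.
\]
Since $\omega_d/\omega_{d-1}=\int_{-1}^1(1-s^2)^{(d-1)/2}ds$, the sequence $\kappa_d$ is increasing.

\begin{thm}\label{thm:torus}
Let $d\ge2$ and $0<\kappa<\kappa_d$. There are $\eps,C>0$, depending only on $d$ and $\kappa$, with the following property. If $\Omega\subset\T_a$ is open, $a\sqrt\lambda\ge1$, and $E\subset\T_a\setminus\Omega$ is $\eps$-thin at energy $\lambda$, then
\[
N_\Omega(\lambda)\le W_{\T_a}(\lambda)-\kappa\,W_E(\lambda)+C\big(a\sqrt\lambda\big)^{d-1}.
\]
\end{thm}

The mechanism is as follows. An eigenfunction vanishes on $E$ together with its gradient, and this penalises both the value and the derivative of its low frequency part. When one coordinate is regarded as time, the two penalties slow down a unitary Pr\"ufer matrix through its sine and its cosine respectively. A resonance may make one of these small, but it cannot make both small.

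\subsection{Potentials, and packing bounds for Neumann eigenvalues}

In Section \ref{sec:potentials} we apply the same phase to soft obstacles. Let $V$ be real, continuous and periodic with respect to a cubic lattice. We denote by $\langle\,\cdot\,\rangle$ the mean over a period, and by $n_V(\lambda)$ the integrated density of states of $-\Delta+V$, that is, the limit of the counting function per unit volume on large tori.

\begin{thm}\label{thm:clr}
For $d\ge2$ and every $\lambda>0$,
\begin{equation}\label{lower}
n_V(\lambda)\ge L_d\lambda^{d/2}-dL_d\lambda^{d/2-1}\langle V_+\rangle.
\end{equation}
For $d\ge3$ there is a constant $C_d$ such that, for every $\lambda>0$,
\begin{equation}\label{upper}
n_V(\lambda)\le L_d\lambda^{d/2}+C_d\big(\lambda^{d/2-1}\langle V_-\rangle+\langle V_-^{d/2}\rangle\big).
\end{equation}
Consequently, for $d\ge3$ and real $V\in C_c(\R^d)$, Krein's spectral shift function of the pair $(-\Delta+V,-\Delta)$ satisfies, for almost every $\lambda>0$,
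\begin{equation}\label{ssf}
-C_d\int_{\R^d}\big(\lambda^{d/2-1}V_-+V_-^{d/2}\big)\le\xi_V(\lambda)\le dL_d\lambda^{d/2-1}\int_{\R^d}V_+.
\end{equation}
\end{thm}

The Weyl term appears here with its exact constant, and the bounds do not depend on the period. As $\lambda\to0$, the left inequality in \eqref{ssf} becomes the Cwikel--Lieb--Rozenblum inequality. The corresponding statement for Riesz means of order one is the positive density Lieb--Thirring inequality of Frank, Lewin, Lieb and Seiringer \cite{FLLS}. The earlier pointwise bounds for $\xi_V$ known to us, due to Sobolev \cite{So} and Pushnitski \cite{Pu}, depend on weighted norms of $V$.

It is pointed out in \cite{FLP} that the proof of the packing bound breaks down for Neumann eigenvalues, for lack of domain monotonicity. Inequality \eqref{lower} provides a substitute. Let $\varrho_\Omega$ be the packing density of $\Omega$: the upper limit, as $a\to\infty$, of the largest fraction of $(0,a)^d$ that can be covered by disjoint congruent copies of $\Omega$ contained in it.

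\begin{cor}\label{cor:neumann}
For every bounded Lipschitz domain $\Omega\subset\R^d$ and every $\lambda>0$,
\[
N_\Omega^{\rm Neu}(\lambda)\ge\Big(d-\frac{d-1}{\varrho_\Omega}\Big)W_\Omega(\lambda).
\]
\end{cor}

For $\varrho_\Omega=1$ this is the Neumann inequality for tiles \cite{Ke}.

\section{A matrix Pr\"ufer phase}\label{sec:phase}

Throughout this section and the next, $\lambda=1$ and $a$ is large. We set
\[
q(u)=\int_{\T_a}\big(|\nabla u|^2-|u|^2\big).
\]
We single out one coordinate and write $x=(y,t)$. Frequencies are written accordingly as $\xi=(\eta,\tau)\in\frac{2\pi}a\Z^d$.

\subsection{Transversal modes}

Put $c_a=4\pi\sqrt d/a$. Let $\CH\subset L^2((\R/a\Z)^{d-1})$ be the span of the functions $e^{i\eta\cdot y}$ with $|\eta|<1-c_a$, so that $\dim\CH=O(a^{d-1})$. Let $B>0$ be the operator on $\CH$ with eigenvalues $(1-|\eta|^2)^{1/2}$ on these functions. For $m\in\{-1,0,1\}$ define
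\[
\sigma_m=\frac{\tr B^m}{a^{d-1}},\qquad I_m=\frac1{(2\pi)^{d-1}}\int_{|\eta|<1}(1-|\eta|^2)^{m/2}\,d\eta.
\]
If $\big||\eta|-1\big|>c_a$, then on the lattice cell centred at $\eta$ the distance to the unit sphere stays within a factor two of its value at $\eta$. Dominated convergence, and for $m=1$ the radial monotonicity of the integrand, give
\begin{equation}\label{riemann}
\lim_{a\to\infty}\sigma_m=I_m,\qquad\sigma_1\le I_1+O(a^{-1}).
\end{equation}
The integrals are elementary:
\begin{equation}\label{values}
I_1=\pi L_d,\qquad I_{-1}=dI_1,\qquad\frac{I_0}{I_1}=\frac{2\omega_{d-1}}{\omega_d},\qquad\text{whence}\quad\frac{dI_0^2}{\pi I_{-1}}=\kappa_dL_d.
\end{equation}

We also need a bound for the evanescent modes. For $0<s\le3$,
\begin{equation}\label{evanescent}
\frac1{a^d}\sum_{\substack{|\eta|>1+c_a\\|\xi|^2\le1+s}}\frac1{|\xi|^2-1}\le C\sqrt s,
\end{equation}
with $C$ depending only on $d$. Indeed, with $A^2=|\eta|^2-1\ge c_a$ we have
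\[
\frac1a\sum_\tau\frac1{\tau^2+A^2}\le\frac1{aA^2}+\frac1{2A}\le\frac2A.
\]
By the observation on cells above, the remaining sum over $\eta$ is bounded by a multiple of $\int_{1<|\eta|<1+2s}(|\eta|-1)^{-1/2}d\eta$.

\subsection{The phase and its uncertainty principle}

Let $\rho\ge0$ and $V$ be bounded real functions on $\T_a$. Denote by $\hat\rho(t)$ and $\hat V(t)$ the compressions to $\CH$ of multiplication by $\rho(\cdot,t)$ and $V(\cdot,t)$, and assume that they are piecewise continuous in $t$. Let $\nu(\rho,V)$ be the maximal dimension of a subspace of $H^1_0((0,a);\CH)$ on which the form
\begin{equation}\label{form}
q(v)+\int_{\T_a}\big(\rho|\del_tv|^2+V|v|^2\big)=\int_0^a\big(\langle v',(1+\hat\rho)v'\rangle+\langle v,(\hat V-B^2)v\rangle\big)\,dt
\end{equation}
is nonpositive.

The proof of the next proposition uses the classical matrix Pr\"ufer transformation, for which see \cite[Chapter 10]{At}. Unitary eigenphases of a different kind are the main tool of \cite{TW}. The point that matters for us is the inequality \eqref{uncertainty}.

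\begin{prop}\label{prop:phase}
There are measurable functions $\alpha,\beta\ge0$ on $\T_a$, depending on $\rho$ and $V$, such that $\beta^2\le\sigma_{-1}$,
\begin{equation}\label{uncertainty}
\alpha\sqrt{\sigma_{-1}}+\beta\sqrt{\sigma_1}\ge\sigma_0
\end{equation}
at every point, and
\begin{equation}\label{phaseupper}
\pi\nu(\rho,V)\le a^d\sigma_1-\int_{\T_a}\Big(\frac{\rho\,\alpha^2}{1+\|\rho\|_\infty}+V\beta^2\Big).
\end{equation}
If $\rho=0$, then also
\begin{equation}\label{phaselower}
\pi\nu(0,V)\ge a^d\sigma_1-\int_{\T_a}V\beta^2-\pi\dim\CH.
\end{equation}
\end{prop}

\begin{proof}
Set
\[
K=B^{1/2}\hat\rho(1+\hat\rho)^{-1}B^{1/2},\qquad F=B^{-1/2}\hat VB^{-1/2},
\]
and note that $B-K=B^{1/2}(1+\hat\rho)^{-1}B^{1/2}>0$. In the variables $B^{1/2}v$ and $B^{-1/2}(1+\hat\rho)v'$, the Euler--Lagrange equation of \eqref{form} is the system
\[
X'=(B-K)P,\qquad P'=-(B-F)X.
\]
Let $(X,P)$ be its matrix solution with $X(0)=0$ and $P(0)=1$. By the Morse index theorem,
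\begin{equation}\label{morse}
\nu(\rho,V)=\sum_{0<t\le a}\dim\ker X(t).
\end{equation}

The matrix $X^*P-P^*X$ is constant, hence zero, and $X$ and $P$ have no common kernel. Thus $Z_\pm=P\pm iX$ satisfy $Z_+^*Z_+=Z_-^*Z_->0$, and $U=Z_+Z_-^{-1}$ is unitary. Put
\[
\mathsf C=PZ_-^{-1}=\frac{U+1}2,\qquad\mathsf S=XZ_-^{-1}=\frac{U-1}{2i},
\]
so that $\mathsf C\mathsf C^*+\mathsf S\mathsf S^*=1$. Since $Z_+^*Z_+'-Z_-^*Z_-'=2i(P^*X'-X^*P')$, we find
\[
U^*U'=2iH,\qquad H=\mathsf C^*(B-K)\mathsf C+\mathsf S^*(B-F)\mathsf S.
\]

Write the eigenvalues of $U$ as $e^{i\theta_j(t)}$, with $\theta_j$ continuous and $\theta_j(0)=0$. The space $\ker(U-1)=\ker\mathsf S$ has the same dimension as $\ker X$, and on it the form of $H$ agrees with that of $B-K>0$. By first order perturbation theory, each $\theta_j$ crosses $2\pi\Z$ only upwards and transversally. Therefore \eqref{morse} equals $\sum_j\lfloor\theta_j(a)/2\pi\rfloor$. As $\sum_j\theta_j(a)=2\int_0^a\tr H$, we obtain
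\begin{equation}\label{count}
\int_0^a\tr H\,dt-\pi\dim\CH\le\pi\nu(\rho,V)\le\int_0^a\tr H\,dt,
\end{equation}
where
\[
\tr H=\tr B-\tr(\mathsf C^*K\mathsf C)-\tr(\mathsf S^*F\mathsf S).
\]

Let $k_y\in\CH$ represent evaluation at $y$, and put $e_y=B^{-1/2}k_y$ and $f_y=B^{1/2}k_y$. Then
\[
\|e_y\|^2=\sigma_{-1},\qquad\langle f_y,e_y\rangle=\sigma_0,\qquad\|f_y\|^2=\sigma_1.
\]
Define $\alpha(y,t)=\|\mathsf C(t)^*f_y\|$ and $\beta(y,t)=\|\mathsf S(t)^*e_y\|$. We have $\hat V=\int V\,k_yk_y^*\,dy$, and likewise for $\hat\rho$. Moreover $\hat\rho(1+\hat\rho)^{-1}\ge\hat\rho/(1+\|\rho\|_\infty)$. Hence
\[
\tr(\mathsf S^*F\mathsf S)=\int V\beta^2\,dy,\qquad\tr(\mathsf C^*K\mathsf C)\ge\int\frac{\rho\,\alpha^2}{1+\|\rho\|_\infty}\,dy,
\]
and \eqref{count} gives \eqref{phaseupper} and \eqref{phaselower}. Finally, $\mathsf C$ and $\mathsf S$ are contractions, so $\beta^2\le\sigma_{-1}$ and
\[
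\sigma_0=\langle\mathsf C^*f_y,\mathsf C^*e_y\rangle+\langle\mathsf S^*f_y,\mathsf S^*e_y\rangle\le\alpha\sqrt{\sigma_{-1}}+\beta\sqrt{\sigma_1}.\qedhere
\]
\end{proof}

\section{The cost of a thin obstacle}\label{sec:cost}

In this section we prove Theorem \ref{thm:torus}. We write $\langle g\rangle_A$ for the mean of $g$ over a set $A$. The first ingredient is a form of the classical trace bound for polarisation tensors, compare \cite{PS,HS}.

\begin{lem}\label{lem:polar}
Let $A\subset\R^d$ have finite positive measure and let $\delta>0$. There are numbers $\gamma^1,\dots,\gamma^d\in(0,1/\delta]$, with arithmetic mean at least $d/(1+d\delta)$, such that
\[
\int_{\R^d}|\nabla g|^2\ge\gamma^i|A|\,|\langle\del_ig\rangle_A|^2
\]
for all $g\in H^1(\R^d)$ and all $i$.
\end{lem}

\begin{proof}
Using the unitary Fourier transform, put $s_i=|A|^{-1}\int\xi_i^2|\xi|^{-2}|\widehat{1_A}|^2d\xi$. Then $\sum_is_i=1$. By Plancherel and Cauchy--Schwarz, $|\int_A\del_ig|^2\le s_i|A|\int|\nabla g|^2$. Take $\gamma^i=1/(s_i+\delta)$. The bound on the mean is Jensen's inequality.
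\end{proof}

The second ingredient is standard. Let $\Phi(x)=(1+|x|)^{-d-1}$, and let $g$ be a trigonometric polynomial with frequencies in $\{|\xi|\le M\}$. Then $g=\varphi*g$ for a Schwartz function $\varphi$ depending only on $M$, and Cauchy--Schwarz gives
\begin{equation}\label{bernstein}
\sup_{|x'-x|\le1}\big(|g|^2+|\nabla g|^2+|\nabla^2g|^2\big)(x')\le C_M\,(\Phi*|g|^2)(x).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
By scaling we may take $\lambda=1$. Bounded values of $a$ are covered by the error term, so we may assume that $a$ is large. Fix a small $\delta>0$. We shall choose, in this order, constants $r_0$, $M$, $s$ and $\eps$, depending only on $d$ and $\delta$. The letter $C$ denotes constants depending only on $d$, while $O$-terms may also depend on $\delta$.

Let $\CV\subset H^1(\T_a)$ be spanned by the Dirichlet eigenfunctions of $\Omega$ with eigenvalue at most $1$, extended by zero. Every $u\in\CV$ satisfies $q(u)\le0$, and both $u$ and $\nabla u$ vanish almost everywhere on $E$.

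\medskip\noindent\textbf{Step 1: choice of a grid and a direction.}
Let $r_0\le d^{-1/2}$ be small, as specified in Step 4. Divide $\T_a$ into cubes $Q_j$ of equal side $r\in[r_0/2,r_0]$. Let $Q_j'$ be the concentric cube of side $(1-\delta)r$, and put $E_j=E\cap Q_j'$. By averaging over translations of the grid, we may assume that $\sum_j|E_j|\ge(1-\delta)^d|E|$. Indices with $|E_j|=0$ are ignored.

Apply Lemma \ref{lem:polar} to each $E_j$. There is one coordinate, which we call $t$, whose constants $\gamma_j\le1/\delta$ satisfy
\begin{equation}\label{direction}
\sum_j\gamma_j|E_j|\ge\frac{d(1-\delta)^d}{1+d\delta}\,|E|.
\end{equation}
Define a seminorm on $H^1(\T_a)$ by
\[
\|g\|_*^2=\sum_j\gamma_j|E_j|\Big(|\langle\del_tg\rangle_{E_j}|^2+\frac1\delta|\langle g\rangle_{E_j}|^2\Big).
\]
It vanishes on $\CV$.

Let $M\ge2$. We impose on $u\in\CV$ the $O(a^{d-1})$ linear conditions that its Fourier coefficients with $|\xi|\le M$ and $\big||\eta|-1\big|\le c_a$ vanish. Then $u=v+h+w$, where
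\begin{itemize}
\item $v$ contains the frequencies with $|\eta|<1-c_a$ and $|\xi|\le2$;
\item $h$ contains the remaining frequencies with $|\xi|\le M$;
\item $w$ contains the frequencies with $|\xi|>M$.
\end{itemize}
We have $q(u)=q(v)+q(h)+q(w)$, and all frequencies of $h$ and $w$ satisfy $|\xi|>1$.

\medskip\noindent\textbf{Step 2: high frequencies.}
Take $\chi_j\in C_c^\infty(Q_j)$ with $0\le\chi_j\le1$, $\chi_j=1$ on $Q_j'$, and $|\nabla\chi_j|\le C/(\delta r)$. Lemma \ref{lem:polar}, applied to $\chi_jw$, yields
\[
\|w\|_*^2\le\sum_j\|\nabla(\chi_jw)\|^2+\frac{\|w\|^2}{\delta^2}\le\Big(\|\nabla w\|+\frac{C\|w\|}{\delta r}\Big)^2+\frac{\|w\|^2}{\delta^2}.
\]
Since $\|w\|\le\|\nabla w\|/M$, we may fix $M$ so large that
\begin{equation}\label{high}
\|w\|_*^2\le(1+\delta)\,q(w).
\end{equation}

\medskip\noindent\textbf{Step 3: intermediate frequencies.}
Put $J(g)=\int_E(|g|^2+|\nabla g|^2)$. For $s\in(0,1)$ write $h=h_0+h_1$, where $h_0$ contains the frequencies with $|\xi|^2\le1+s$. All of these have $|\eta|>1+c_a$.

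On the span of these frequencies $q$ is an inner product, and by \eqref{evanescent} the trace of $J$ with respect to it is
\[
\frac{|E|}{a^d}\sum_\xi\frac{1+|\xi|^2}{|\xi|^2-1}\le C\sqrt s\,|E|.
\]
So at most $2C\delta^{-3}\sqrt s\,|E|$ eigenvalues of $J$ exceed $\delta^3/2$. Fix $s$ so that this number is at most $\delta|E|$. After imposing at most $\delta|E|$ further linear conditions on $u$, we have $J(h_0)\le\frac12\delta^3q(h_0)$.

Thinness gives $\Phi*1_E\le C\eps$. Hence, by \eqref{bernstein},
\[
J(h_1)\le CC_M\,\eps\|h_1\|^2\le CC_M\,\eps s^{-1}q(h_1)\le\tfrac12\delta^3q(h_1)
\]
if $\eps$ is small enough. It follows that
\[
\|h\|_*^2\le\delta^{-2}J(h)\le2\delta^{-2}\big(J(h_0)+J(h_1)\big)\le\delta\,q(h).
\]
As $\|u\|_*=0$, we have $\|v\|_*\le\|h\|_*+\|w\|_*$. Together with \eqref{high} and Cauchy--Schwarz, this gives
\begin{equation}\label{penalty}
\|v\|_*^2\le(1+2\delta)\big(q(h)+q(w)\big).
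\end{equation}

\medskip\noindent\textbf{Step 4: spreading the penalty.}
Define
\[
\rho=\frac1{(1+\delta)(1+2\delta)}\sum_j\frac{\gamma_j|E_j|}{r^d}\,1_{Q_j}.
\]
Each $Q_j$ lies in a unit ball, so $|E_j|\le\eps$. Decreasing $\eps$, we may assume that $\|\rho\|_\infty\le\delta$.

Let $g$ be $v$ or $\del_tv$. For $x\in Q_j$ we have $|g(x)-\langle g\rangle_{E_j}|\le\sqrt d\,r\sup_{Q_j}|\nabla g|$. The frequencies of $v$ lie in $\{|\xi|\le2\}$, so \eqref{bernstein} gives
\[
|g(x)|^2\le(1+\delta)|\langle g\rangle_{E_j}|^2+C\delta^{-1}r^2\,(\Phi*|v|^2)(x).
\]
Integrating against $\rho$ and using \eqref{penalty}, we obtain
\[
\int\rho\Big(|\del_tv|^2+\frac{|v|^2}\delta\Big)\le q(h)+q(w)+\int\psi|v|^2,\qquad\psi=C\delta^{-2}r^2\,\Phi*\rho.
\]
Here $C$ depends only on $d$. We take $r_0$ so small that $C\delta^{-2}r_0^2\|\Phi\|_{L^1}\le\delta$, and then $\int\psi\le\delta\int\rho$. With $V=\rho/\delta-\psi$, we have shown that
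\begin{equation}\label{effective}
q(v)+\int\big(\rho|\del_tv|^2+V|v|^2\big)\le q(u)\le0.
\end{equation}

\medskip\noindent\textbf{Step 5: counting.}
The map $u\mapsto v$ is injective on the subspace of $\CV$ under consideration, because $q(h)+q(w)>0$ unless $h=w=0$. We finally impose the $\dim\CH$ conditions $v(\cdot,0)=0$. Then $v\in H_0^1((0,a);\CH)$, and \eqref{effective} shows that
\begin{equation}\label{reduction}
N_\Omega(1)=\dim\CV\le\nu(\rho,V)+\delta|E|+O(a^{d-1}).
\end{equation}

Let $\alpha$ and $\beta$ be given by Proposition \ref{prop:phase}. By \eqref{uncertainty}, Cauchy--Schwarz and $\sigma_1\le\sigma_{-1}$,
\[
\frac{\alpha^2}{1+\delta}+\frac{\beta^2}\delta\ge\frac{\sigma_0^2}{(1+\delta)\sigma_{-1}+\delta\sigma_1}\ge\frac{\sigma_0^2}{(1+2\delta)\sigma_{-1}}.
\]
Also $\int\psi\beta^2\le\delta\sigma_{-1}\int\rho$. Thus \eqref{phaseupper} gives
\[
\pi\nu(\rho,V)\le a^d\sigma_1-\Big(\frac{\sigma_0^2}{(1+2\delta)\sigma_{-1}}-\delta\sigma_{-1}\Big)\int\rho.
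\]
By \eqref{direction}, $\int\rho\ge(d-C\delta)|E|$. Using \eqref{riemann}, \eqref{values} and \eqref{reduction}, we conclude that for large $a$,
\[
N_\Omega(1)\le L_da^d-(\kappa_d-C\delta)L_d|E|+O(a^{d-1}).
\]
The theorem follows on taking $\delta$ with $C\delta\le\kappa_d-\kappa$.
\end{proof}

\section{From tori to bounded domains}\label{sec:domains}

For tiles we follow P\'olya's replication argument, with Theorem \ref{thm:torus} in place of Weyl's law.

\begin{proof}[Proof of Theorem \ref{thm:tile}]
Let $R$ be the diameter of $T$ and let $E=T\setminus\Omega$. If $\lambda<\pi^2/R^2$, then $N_\Omega(\lambda)=0$. Otherwise $\lambda^{-1/2}\le R$, and a ball of radius $\lambda^{-1/2}$ meets at most $m=\omega_d(2R)^d/|T|$ disjoint congruent copies of $T$.

Fix a tiling by copies of $T$, and keep the $n_a$ tiles contained in $(0,a)^d$. Then $n_a|T|/a^d\to1$ as $a\to\infty$. Regard these tiles as subsets of $\T_a$. The corresponding copies of $E$ form a set which is $m\eps$-thin at energy $\lambda$. If $\eps$ is small, Theorem \ref{thm:torus} with $\kappa=3/2$ applies to the union of the copies of $\Omega$ and gives
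\[
n_aN_\Omega(\lambda)\le L_d\lambda^{d/2}\big(a^d-\tfrac32n_a|E|\big)+C\big(a\sqrt\lambda\big)^{d-1}.
\]
Dividing by $n_a$ and letting $a\to\infty$, we get $N_\Omega\le W_T-\frac32W_E=W_\Omega-\frac12W_E$.
\end{proof}

For a body which does not tile, we also count the eigenvalues in the gaps between its copies. This loses one boundary term. The loss can be recovered because $\kappa_d>2$ for $d\ge3$.

\begin{proof}[Proof of Theorem \ref{thm:convex}]
We may assume that $\overline D\subset(0,1)^d$. Put $E=D\setminus\Omega$ and $S(\lambda)=\frac14L_{d-1}|\del D|\lambda^{(d-1)/2}$. By domain monotonicity and \eqref{twoterm}, for large $\lambda$,
\begin{equation}\label{first}
N_\Omega\le N_D\le W_D-\tfrac{19}{20}S.
\end{equation}

For an integer $a$, let $G_a\subset\T_a$ be the complement of the $a^d$ integer translates of $\overline D$. A periodic billiard trajectory in $G_a$ without reflections has rational direction. The billiard is dispersing, so the periodic trajectories with reflections and without tangencies are hyperbolic, hence countable. The trajectories with a tangency form a null set. Therefore Ivrii's theorem applies to $G_a$, and for fixed $a$ and large $\lambda$,
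\[
N_{G_a}\ge W_{G_a}-\tfrac{21}{20}a^dS.
\]

For $\lambda\ge1$ the union of the translates of $E$ is $3^d\eps$-thin. If $\eps$ is small, Theorem \ref{thm:torus} with $\kappa=11/5$ applies to the disjoint union of $G_a$ and the translates of $\Omega$:
\[
a^dN_\Omega+N_{G_a}\le W_{\T_a}-\tfrac{11}5a^dW_E+C\big(a\sqrt\lambda\big)^{d-1}.
\]
Fix $a$, depending only on $D$, so large that the last term is at most $a^dS/20$. Then for large $\lambda$,
\begin{equation}\label{second}
N_\Omega\le W_D-\tfrac{11}5W_E+\tfrac{11}{10}S.
\end{equation}
Both \eqref{first} and \eqref{second} hold above a threshold $\lambda_0$ which depends only on $D$. Adding them with weights $6/11$ and $5/11$ gives
\[
N_\Omega\le W_D-W_E-\tfrac1{55}S<W_\Omega.
\]

Suppose now that $N_D<W_D$ at all energies, as is the case for balls by \cite[Theorem 1.2]{FLPS}. For $\lambda<\lambda_1(D)$ there is nothing to prove. On $[\lambda_1(D),\lambda_0]$ the difference $W_D-N_D$ increases between consecutive eigenvalues, so it is bounded below by some $c>0$. Covering $D$ by balls of radius $\lambda^{-1/2}$ shows that $W_E(\lambda)\le C(D)\eps$ in this range. If $C(D)\eps<c$, then $N_\Omega\le N_D<W_D-W_E=W_\Omega$.
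\end{proof}

\section{Potentials and packings}\label{sec:potentials}

\begin{proof}[Proof of Theorem \ref{thm:clr}]
For \eqref{lower} and \eqref{upper} we may take $\lambda=1$ by scaling. Let $a\to\infty$ through multiples of the period, and let $N_a$ be the number of eigenvalues of $-\Delta+V$ on $\T_a$ not exceeding $1$.

\medskip\noindent\textbf{Proof of \eqref{lower}.}
Since $H_0^1((0,a);\CH)\subset H^1(\T_a)$, inequality \eqref{phaselower} gives
\[
\pi N_a\ge\pi\nu(0,V)\ge a^d\big(\sigma_1-\sigma_{-1}\langle V_+\rangle\big)-O(a^{d-1}).
\]
It remains to use \eqref{riemann} and \eqref{values}.

\medskip\noindent\textbf{Proof of \eqref{upper}.}
After imposing $O(a^{d-1})$ linear conditions on $u\in H^1(\T_a)$, we may write $u=v+h+w$ as in Section \ref{sec:cost}, with $M=2$ and $v(\cdot,0)=0$. Put $q_1(g)=q(g)-3\int V_-|g|^2$. Then
\[
q(u)+\int V|u|^2\ge q_1(v)+q_1(h)+q_1(w).
\]
It suffices to count the nonpositive directions of the three terms separately.

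By \eqref{phaseupper}, the first term has at most $\pi^{-1}(a^d\sigma_1+3\sigma_{-1}\int V_-)$ of them. For the second, their number is at most the trace of $3\int V_-|h|^2$ with respect to $q$. This trace is at most $C\int V_-$, by \eqref{evanescent} with $s=3$.

For the third term we use $q(w)\ge\frac35\|w\|_{H^1}^2$, and divide $\T_a$ into cubes $Q$ of side between $1$ and $2$. The Cwikel--Lieb--Rozenblum inequality (see \cite{FLW}) states that for $d\ge3$ and $f\ge0$, the operator $-\Delta-f$ on $\R^d$ has at most $C\int f^{d/2}$ negative eigenvalues. Using a bounded extension operator $H^1(Q)\to H^1(\R^d)$, we see that the form $\frac35\|w\|^2_{H^1(Q)}-3\int_QV_-|w|^2$ has at most $C\int_QV_-^{d/2}$ nonpositive directions. Summing over the cubes, adding the three counts and dividing by $a^d$ proves \eqref{upper}.

\medskip\noindent\textbf{Proof of \eqref{ssf}.}
For large $a$, let $V_a$ be the $a\Z^d$-periodisation of $V$, and put $\xi_a=a^d(n_0-n_{V_a})$. By \eqref{lower} and \eqref{upper}, $\xi_a$ satisfies \eqref{ssf} for $\lambda>0$. It vanishes for $\lambda<-\|V\|_\infty$. It is bounded on $\lambda\le0$ uniformly in $a$, as one sees by letting $\lambda\downarrow0$ in \eqref{upper}.

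For $s>0$, the Feynman--Kac formula gives
\[
s\int_\R e^{-s\lambda}\xi_a(\lambda)\,d\lambda=(4\pi s)^{-d/2}\,\mathbb E\int_{[0,a]^d}\Big(1-e^{-\int_0^sV_a(x+b(t))\,dt}\Big)dx,
\]
where $b$ is the Brownian bridge of duration $s$ associated with $\Delta$. For each path and all large $a$, the integral in $x$ equals the same integral over $\R^d$ with $V$ in place of $V_a$. It is also bounded in modulus by $s\|V\|_{L^1}e^{s\|V\|_\infty}$. The right-hand side therefore converges to
\[
\tr\big(e^{s\Delta}-e^{s(\Delta-V)}\big)=s\int_\R e^{-s\lambda}\xi_V(\lambda)\,d\lambda.
\]
The functions $\xi_a$ obey a common polynomial bound. By uniqueness of the Laplace transform, every local weak-$*$ limit of $\xi_a$ equals $\xi_V$. The bounds \eqref{ssf} pass to such a limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:neumann}]
Pack $n$ disjoint copies of $\Omega$ into $(0,a)^d$, with density $\varrho=n|\Omega|/a^d$, and repeat the packing periodically. Let $G$ be the union of all the copies. Its complement is closed, so for each $\delta>0$ there is a continuous periodic $V\ge\lambda1_{\R^d\setminus G}$ with $\langle V\rangle\le\lambda(1-\varrho+\delta)$. On any torus $\T_{ma}$,
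\[
\int_{G\cap\T_{ma}}\big(|\nabla u|^2-\lambda|u|^2\big)\le\int_{\T_{ma}}\big(|\nabla u|^2+(V-\lambda)|u|^2\big).
\]
A subspace on which the right-hand side is negative definite therefore restricts injectively to $G$. Its dimension is thus at most $m^dnN_\Omega^{\rm Neu}(\lambda)$.

Letting $m\to\infty$, we get $nN_\Omega^{\rm Neu}(\lambda)\ge a^dn_V(\lambda')$ for every $\lambda'<\lambda$. By \eqref{lower}, and letting $\lambda'\to\lambda$,
\[
N_\Omega^{\rm Neu}(\lambda)\ge\frac{1-d(1-\varrho+\delta)}{\varrho}\,W_\Omega(\lambda).
\]
Finally let $\delta\to0$ and $\varrho\to\varrho_\Omega$.
\end{proof}

Corollary \ref{cor:neumann} charges the gaps $d$ times their Weyl term, whereas P\'olya's conjecture allows a factor of one. We therefore leave the following question.

\begin{open}
Under the hypotheses of Theorem \ref{thm:tile}, with $\Omega$ Lipschitz and $\eps$ small enough, is it true that $N_\Omega^{\rm Neu}(\lambda)\ge W_\Omega(\lambda)$?
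\end{open}

\end{document}
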